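\documentclass[11pt, reqno]{amsart}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\B}{\mathbb{B}}
\newcommand*{\Y}{\mathbb{Y}}
\newcommand*{\Sph}{\mathbb{S}}
\newcommand*{\Disc}{\mathcal{D}}
\newcommand*{\pd}{\partial}
\newcommand*{\eps}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spn}{span}

\title{Mode stability of self-similar wave maps without symmetry via an invariant disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

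\begin{abstract}
We give a short proof that the explicit self-similar wave map from $\R^{1,d}$ to $\Sph^d$ is mode stable without symmetry assumptions, for every $d\geq 3$. The result is due to Weissenbacher, Koch, and Donninger for $d=3$ and to Donninger and Moscatelli for $d\geq 4$. Their proofs use representation theory, supersymmetric transformations, and the quasi-solution method. The proof given here uses none of these and can be checked by hand. It rests on the observation that suitably normalized ratios of Taylor coefficients stay in one fixed disc, whatever the dimension, the angular momentum, and the growth rate.
\end{abstract}

\maketitle

\section{Introduction}
\noindent Let $d\geq 3$. A map $U:\R^{1,d}\to\Sph^d\subseteq\R^{d+1}$ is a wave map if
\begin{align}\label{wm}
    \pd^\mu\pd_\mu U+(\pd^\mu U\cdot\pd_\mu U)U=0,
\end{align}
where repeated indices are summed and the Minkowski metric has signature $(-,+,\ldots,+)$. Throughout, we abbreviate
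\begin{align*}
    \kappa:=d-2\geq 1.
\end{align*}
Eq.~\eqref{wm} is energy supercritical in these dimensions and is solved by
\begin{align*}
    U_\ast(t,x)=F_\ast\left(\frac{x}{1-t}\right),\qquad
    F_\ast(\xi)=\frac{1}{\kappa+|\xi|^2}\begin{pmatrix}2\sqrt{\kappa}\,\xi\\ \kappa-|\xi|^2\end{pmatrix},
\end{align*}
see \cite{Sha88,TurSpe90} for $d=3$ and \cite{BizBie15} for $d\geq4$. This solution is smooth for $t<1$, and its gradient becomes unbounded at $(t,x)=(1,0)$.

The stability theory of this blowup depends on \emph{mode stability}: the linearized equation should have no growing or neutral modes besides those generated by symmetries. For general perturbations this was proved in \cite{WeiKocDon25} for $d=3$ and in \cite{DonMos26a} for $d\geq 4$. We reprove both results by a single elementary argument, which has three steps.
\begin{itemize}
\item We decouple the spectral system by spherical harmonics, as in \cite{WeiKocDon25,DonMos26a}. The eigenvalues of the coupling operator are found by taking the divergence and the radial component of its eigenvalue equation.
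\item Each resulting ordinary differential equation has one solution $\sum_n a_n\rho^n$ that is regular at the origin. If it is also smooth at the lightcone $\rho=1$, then either it is a polynomial or $a_{n+2}/a_n$ tends to a negative number.
\item We show by induction that, except for the symmetry modes, a normalized version of $a_n/a_{n+2}$ stays in the disc $|r-\frac12|\leq\frac12$. This rules out both alternatives. The induction step is the same for all parameters and amounts to completing a square.
\end{itemize}

\subsection{Related results}
The solution $U_\ast$ was first studied under corotational perturbations. Numerical work \cite{BizChmTab00,BizBie15} indicates that it governs generic blowup in that class, and for $d=3$ its nonlinear stability was reduced to mode stability in \cite{Don11,DonSchAic12}. Bizo\'n \cite{Biz05} recast the spectral problem in terms of the three-term recurrence for the Taylor coefficients and solved it numerically with continued fractions. That reformulation is also our starting point. Real unstable eigenvalues were excluded in \cite{DonAic08}. Corotational mode stability was proved by Costin, Donninger, and Xia \cite{CosDonXia16} for $d=3$, and by Costin, Donninger, and Glogi\'c \cite{CosDonGlo17} in all dimensions. The second paper uses the quasi-solution method, in which one constructs an approximate solution of the recurrence for the ratios of coefficients and controls the error, see also \cite{CosDonGloHua16,Don24}.

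The works closest to ours are \cite{WeiKocDon25} and \cite{DonMos26a}. The statement of the theorem, the angular decomposition, and the Heun form of the radial equation come from there. Both papers remove the symmetry modes by supersymmetric transformations and then apply the quasi-solution method. In \cite{DonMos26a} this requires a list of quasi-solutions adapted to different parameter ranges, and sign checks for polynomials that are supplied in twenty data files. The decoupling is done there with highest weight theory, and the authors suggest that it should be possible without Lie algebras. Lemma~\ref{angular} confirms this. Nonlinear stability without symmetry is deduced from mode stability in \cite{DonMos26b}.

Two classical ideas enter our proof. Confining a sequence of M\"obius transformations to a disc or half-plane is the value region method for continued fractions, and our induction step is modeled on the parabola theorem \cite{ScoWal40,PayWal42,Wal48}. Reading off the asymptotics of Taylor coefficients from the nearest singularity is Darboux's method \cite{Olv74}. We prove what we need of both. The new ingredient is the normalization \eqref{def r}, for which one disc works in all cases. The only results we quote are standard facts on spherical harmonics and on regular singular points. The latter are stated in Appendix~\ref{app}.

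\subsection{Intrinsic formulation and similarity coordinates}
Write $U=(\widetilde U,U^{d+1})$ and let $v=\sqrt\kappa\,\widetilde U/(1+U^{d+1})$ be the stereographic projection of $U$, scaled by $\sqrt\kappa$. Then Eq.~\eqref{wm} reads
\begin{align*}
    (\kappa+|v|^2)\pd^\mu\pd_\mu v=4(v\cdot\pd^\mu v)\pd_\mu v-2(\pd^\mu v\cdot\pd_\mu v)v.
\end{align*}
The coordinates $\tau=-\log(1-t)$, $\xi=x/(1-t)$ turn the backward lightcone of the blowup point into the cylinder $[0,\infty)\times\overline{\B^d}$. From now on spatial derivatives are taken with respect to $\xi$. With $\Lambda:=\xi^j\pd_j$ and $D:=\pd_\tau+\Lambda$ we obtain
\begin{align}\label{wm selfsim}
    (\kappa+|v|^2)[\Delta-D(D+1)]v=4(v\cdot\pd^jv)\pd_jv-4(v\cdot Dv)Dv-2(\pd^jv\cdot\pd_jv-|Dv|^2)v,
\end{align}
and $U_\ast$ becomes the static solution $v_\ast(\xi)=\xi$.

\section{Mode stability}
\subsection{Linearization around the solution}
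Put $q(\xi):=\kappa+|\xi|^2$. The terms in Eq.~\eqref{wm selfsim} that are linear in $\varphi=v-v_\ast$ give
\begin{align}\label{lin}
    q[\Delta-D(D+1)]\varphi+4|\xi|^2D\varphi-4\Lambda\varphi+4K\varphi+2(\kappa-|\xi|^2)\varphi=0,
\end{align}
where the components are coupled only through the operator
\begin{align*}
    (K\varphi)_k:=(\xi_k\pd_j-\xi_j\pd_k)\varphi^j.
\end{align*}

\subsection{Mode solutions}
Let $\lambda\in\C$ and $Z:=\Lambda+\lambda$. The function $\varphi(\tau,\xi)=e^{\lambda\tau}w(\xi)$ solves Eq.~\eqref{lin} if and only if
\begin{align}\label{mode eq}
    q\Delta w=\big[\kappa(Z+2)(Z-1)+4\Lambda-4K\big]w+|\xi|^2(Z-1)(Z-2)w.
\end{align}
In \cite{DonMos26a} the mode equation is written for $f=w/q$, in the form
\begin{align}\label{mode eq f}
    \left[\Delta-Z(Z+1)+\frac{4(d-1)(\kappa-|\xi|^2)}{q^2}+\frac4qK\right]f=0.
\end{align}
Multiplying Eq.~\eqref{mode eq f} by $q^2$ gives Eq.~\eqref{mode eq}, because $K$ commutes with radial factors and
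\begin{align*}
    q^2\Delta f&=q\Delta w-(4\Lambda+2d)w+8|\xi|^2q^{-1}w,\\
    q^2Z(Z+1)f&=qZ(Z+1)w-|\xi|^2(4Z+6)w+8|\xi|^4q^{-1}w,\\
    q\,(4\kappa+4-8|\xi|^2)&=8|\xi|^2-8|\xi|^4+4(d-1)(\kappa-|\xi|^2).
\end{align*}
As $q$ is smooth and positive, the two formulations are equivalent.

Translations, Lorentz boosts, and rotations generate the following solutions of Eq.~\eqref{mode eq}, called \emph{symmetry modes}. Here $e_1,\ldots,e_d$ is the standard basis of $\C^d$ and $1\leq j,k\leq d$.
\begin{align}\label{symmetry modes}
\begin{aligned}
    \lambda=1:&\qquad e_j,\qquad \xi,\\
    \lambda=0:&\qquad (d-|\xi|^2)e_j,\qquad \xi_je_k-\xi_ke_j,\qquad |\xi|^2e_j-d\xi_j\xi.
\end{aligned}
\end{align}

\begin{defin}
The solution $U_\ast$ is called \emph{mode stable} if the following holds. Whenever $\Real\lambda\geq0$ and $w\in C^\infty(\overline{\B^d},\C^d)\setminus\{0\}$ solves Eq.~\eqref{mode eq}, we have $\lambda\in\{0,1\}$ and $w$ is a linear combination of the symmetry modes \eqref{symmetry modes} for that value of $\lambda$.
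\end{defin}

\begin{thm}\label{main}
For every $d\geq3$, the solution $U_\ast$ is mode stable.
\end{thm}

\subsection{Decoupling of the equations}
Let $\Y_\ell$ be the space of harmonic polynomials on $\R^d$ that are homogeneous of degree $\ell$. Restricted to $\Sph^{d-1}$, these spaces are mutually orthogonal, their span is dense in $L^2(\Sph^{d-1})$, and the spherical Laplacian acts on $\Y_\ell$ as $-\ell(\ell+\kappa)$, see \cite{AtkHan12}. We set
\begin{align*}
    W_{\ell,m}:=\{p\in\Y_\ell^d:Kp=mp\}.
\end{align*}
We call $(\ell,m)$ \emph{admissible} if $\ell=m=0$, or if $\ell\geq1$ and $m\in\{-\ell,1,\ell+\kappa\}$. In particular, $m\leq\ell+\kappa$.

\begin{lem}\label{angular}
The space $L^2(\Sph^{d-1},\C^d)$ is the orthogonal sum of the $W_{\ell,m}$ over all admissible pairs. Moreover,
\begin{align*}
    W_{0,0}&=\spn\{e_j\}, & W_{1,1}&=\spn\{\xi_je_k-\xi_ke_j\},\\
    W_{1,1+\kappa}&=\spn\{\xi\}, & W_{2,2+\kappa}&=\spn\{|\xi|^2e_j-d\xi_j\xi\}.
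\end{align*}
\end{lem}
\begin{proof}
The rotation fields $\xi_k\pd_j-\xi_j\pd_k$ preserve $\Y_\ell$, are skew-symmetric on $L^2(\Sph^{d-1})$, and change sign when $j$ and $k$ are swapped. So $K$ is symmetric on smooth $\C^d$-valued functions on the sphere, and $\Y_\ell^d$ is an orthogonal sum of eigenspaces of $K$. On constants $K$ vanishes. For $\ell\geq1$ and $p\in\Y_\ell^d$ we have
\begin{align}\label{K formula}
    Kp=\xi\dv p-\nabla(\xi\cdot p)+p.
\end{align}
Euler's identity and $\Delta(\xi\cdot p)=2\dv p$ then give
\begin{align*}
    \dv Kp=(\ell+\kappa)\dv p,\qquad \xi\cdot Kp=|\xi|^2\dv p-\ell\,\xi\cdot p.
\end{align*}
Let $Kp=mp$ with $p\neq0$. If $\dv p\neq0$, then $m=\ell+\kappa$. If $\dv p=0$ and $\xi\cdot p\neq0$, then $m=-\ell$. If both vanish, then $m=1$ by \eqref{K formula}. This proves the first claim.

The three eigenvalues are distinct. Hence $W_{1,1}$ consists of the linear fields with $\dv p=\xi\cdot p=0$, which are those given by skew-symmetric matrices. For the same reason $\dv:W_{\ell,\ell+\kappa}\to\Y_{\ell-1}$ is injective, so that $\dim W_{1,1+\kappa}\leq1$ and $\dim W_{2,2+\kappa}\leq d$. The fields listed for these two spaces are harmonic and linearly independent, and by \eqref{K formula} they have the eigenvalues $d-1$ and $d$, respectively.
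\end{proof}

Let $w\in C^\infty(\overline{\B^d},\C^d)$ solve Eq.~\eqref{mode eq}. For $Y\in W_{\ell,m}$, the function
\begin{align}\label{projection}
    u(\rho):=\int_{\Sph^{d-1}}w(\rho\omega)\cdot\overline{Y(\omega)}\,d\sigma(\omega)
\end{align}
belongs to $C^\infty([0,1])$. We multiply Eq.~\eqref{mode eq} by $|\xi|^2$, use $|\xi|^2\Delta=\Lambda(\Lambda+\kappa)+\Delta_{\Sph^{d-1}}$, and integrate against $\overline Y$. With $\Lambda=\rho\pd_\rho$, the result is
\begin{align}\label{radial}
    (\kappa+\rho^2)(\Lambda-\ell)(\Lambda+\ell+\kappa)u=\rho^2\big[\kappa(Z+2)(Z-1)+4\Lambda-4m\big]u+\rho^4(Z-1)(Z-2)u.
\end{align}
The coefficient of $\Lambda^2u$ in this equation is $(\kappa+\rho^2)(1-\rho^2)$, so $\rho=0$ and $\rho=1$ are regular singular points. By Corollary~\ref{smooth analytic}, every solution in $C^\infty([0,1])$ is analytic on the closed interval.

\subsection{Recurrence relation}
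Write $u(\rho)=\sum_{n\geq0}a_n\rho^n$ near $\rho=0$, with $a_n:=0$ for $n<0$. Define
\begin{align*}
    \zeta_n&:=\lambda+n-2,\\
    c_n&:=(n-\ell)(n+\ell+\kappa),\\
    M_n&:=(n-\ell)(n+\ell+\kappa-4)-4(\ell+\kappa-m).
\end{align*}
The coefficient of $\rho^{n+2}$ in Eq.~\eqref{radial} is
\begin{align*}
    \kappa c_{n+2}a_{n+2}+c_na_n=\big[\kappa(\zeta_n+4)(\zeta_n+1)+4n-4m\big]a_n+(\zeta_n-1)(\zeta_n-2)a_{n-2}.
\end{align*}
Since $M_n=c_n-4n+4m-4\kappa$, this is the same as
\begin{align}\label{recurrence}
    \kappa c_{n+2}a_{n+2}=\big[\kappa\zeta_n(\zeta_n+5)-M_n\big]a_n+(\zeta_n-1)\zeta_{n-2}a_{n-2},\qquad n\geq-2.
\end{align}
The only $n\geq0$ with $c_n=0$ is $n=\ell$. Consequently, $a_n=0$ unless $n\in\ell+2\N_0$, and $a_\ell$ determines $u$. From now on $n$ ranges over $\ell+2\N_0$, and $(a_n)$ denotes the solution of \eqref{recurrence} with $a_\ell=1$.

In five cases, Eq.~\eqref{recurrence} produces two consecutive zero coefficients, and $u$ is a polynomial:
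\begin{align}\label{exceptional}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc}
    (\ell,m,\lambda)&(0,0,1)&(1,1+\kappa,1)&(0,0,0)&(1,1,0)&(2,2+\kappa,0)\\ \hline
    u(\rho)&1&\rho&1-\rho^2/d&\rho&\rho^2
\end{array}
\end{align}
We call these triples \emph{exceptional}. By Lemma~\ref{angular}, they correspond exactly to the five families in \eqref{symmetry modes}.

\subsection{Heun form and coefficient asymptotics}
Smoothness at $\rho=1$ imposes the following condition on the coefficients.

\begin{lem}\label{dichotomy}
Suppose that Eq.~\eqref{radial} has a nontrivial solution in $C^\infty([0,1])$. Then either $a_n=0$ for all large $n$, or
\begin{align*}
    \lim_{n\to\infty}\frac{a_{n+2}}{a_n}=-\frac1\kappa.
\end{align*}
\end{lem}
\begin{proof}
After normalization, the solution is $u(\rho)=\rho^\ell h(\rho^2)$, where $h$ is holomorphic near $[0,1]$ and has the Taylor coefficients $b_N:=a_{\ell+2N}$ at $0$. With $\nu:=\lambda+\ell$, Eq.~\eqref{radial} becomes the Heun equation
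\begin{align*}
    h''+\left(\frac{2\ell+d}{2x}+\frac{2\lambda+3-d}{2(x-1)}-\frac{2}{x+\kappa}\right)h'
    +\frac{(\nu-1)(\nu-2)x+\kappa(\nu+2)(\nu-1)+4(\ell-m)}{4x(x-1)(x+\kappa)}h=0.
\end{align*}
Its singular points are $0,1,-\kappa,\infty$, and all of them are regular. Continuation along rays from the origin therefore extends $h$ holomorphically to $\C\setminus(-\infty,-\kappa]$. The Frobenius indices at $-\kappa$ are $0$ and $3$. By Theorem~\ref{fuchs}(i), near this point
\begin{align*}
    h(x)=h_1(x)+h_2(x)\log(x+\kappa)
\end{align*}
with $h_1,h_2$ holomorphic at $-\kappa$.

If $h_2\equiv0$, then $h$ extends to an entire function. It grows at most polynomially by Theorem~\ref{fuchs}(iii), so it is a polynomial.

Otherwise $h_2(-\kappa e^s)=Cs^p+O(s^{p+1})$ as $s\to0$, for some $C\neq0$ and $p\in\N_0$. Fix a small $\eps>0$ and apply Cauchy's formula on the disc of radius $R=\kappa e^\eps$, slit along $[-R,-\kappa]$. The jump of $h$ across the slit is $2\pi ih_2$, and thus
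\begin{align*}
    b_N=\int_{-R}^{-\kappa}h_2(x)x^{-N-1}\,dx+O(R^{-N}).
\end{align*}
Substituting $x=-\kappa e^s$, we find
\begin{align*}
    (-\kappa)^Nb_N=-\int_0^\eps h_2(-\kappa e^s)e^{-Ns}\,ds+O(e^{-\eps N})=-\frac{C\,p!}{N^{p+1}}+O(N^{-p-2}).
\end{align*}
Hence $b_{N+1}/b_N\to-1/\kappa$.
\end{proof}

\subsection{An invariant disc}
We now come to the main point. Let
\begin{align*}
    \Disc:=\{r\in\C:|r|^2\leq\Real r\}=\{0\}\cup\{1/s:\Real s\geq1\},
\end{align*}
which is the closed disc with center $\frac12$ and radius $\frac12$. Whenever the denominators are nonzero, we define
\begin{align}\label{def r}
    r_n:=\frac{\zeta_na_n}{c_{n+2}a_{n+2}},\qquad s_n:=\frac{c_{n+2}a_{n+2}}{\zeta_na_n}.
\end{align}
Thus $\Real s_n\geq1$ implies $a_{n+2}\neq0$ and $r_n\in\Disc$. If $\zeta_na_n\neq0$, then dividing Eq.~\eqref{recurrence} by $\kappa\zeta_na_n$ gives
\begin{align}\label{riccati}
    s_n=\zeta_n+5-\frac{M_n}{\kappa\zeta_n}+\frac{c_n}{\kappa}\left(1-\frac1{\zeta_n}\right)r_{n-2},
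\end{align}
where the last term is absent for $n=\ell$. The purpose of the factor $\zeta_n$ in \eqref{def r} is that $r_{n-2}$ is now multiplied by a positive number, up to the relative error $1/\zeta_n$.

\begin{prop}\label{disc}
Let $(\ell,m)$ be admissible and $\Real\lambda\geq0$, and assume that $(\ell,m,\lambda)$ is not exceptional. Then $a_{n+2}\neq0$ and $r_n\in\Disc$ for all $n\in\ell+2\N_0$ with $n\geq2$.
\end{prop}
\begin{proof}
\emph{Induction step.} Let $n\geq\max\{3,\ell+2\}$ and assume that $a_n\neq0$ and $r_{n-2}\in\Disc$. Since $\Real\zeta_n\geq n-2\geq1$, Eq.~\eqref{riccati} applies and
\begin{align}\label{zeta bound}
    0<\Real\frac1{\zeta_n}\leq\frac1{|\zeta_n|}\leq\frac1{n-2}.
\end{align}
We have the identity
\begin{align*}
    \kappa(n-1)(n-2)-M_n=(\kappa-1)(n-1)(n-3)+(\ell-1)(\ell+\kappa-3)+4(\ell+\kappa-m).
\end{align*}
For $\ell\geq1$, each term on the right is nonnegative. For $\ell=m=0$, the last two terms add up to $3\kappa+3$. So $M_n\leq\kappa(n-1)(n-2)$ in all cases, and \eqref{zeta bound} yields
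\begin{align}\label{diagonal}
    \Real\left(\zeta_n+5-\frac{M_n}{\kappa\zeta_n}\right)\geq(n+3)-(n-1)=4.
\end{align}
Next, $r_{n-2}\in\Disc$ and \eqref{zeta bound} imply
\begin{align}\label{square}
    \Real\left[\left(1-\frac1{\zeta_n}\right)r_{n-2}\right]\geq|r_{n-2}|^2-\frac{|r_{n-2}|}{n-2}\geq-\frac1{4(n-2)^2}.
\end{align}
Finally, since $\kappa\geq1$ and $n\geq3$,
\begin{align}\label{c bound}
    0<\frac{c_n}{\kappa}\leq\frac{n(n+\kappa)}{\kappa}\leq n(n+1)\leq12(n-2)^2.
\end{align}
Inserting \eqref{diagonal}, \eqref{square}, and \eqref{c bound} into Eq.~\eqref{riccati}, we get $\Real s_n\geq4-3=1$. Therefore $a_{n+2}\neq0$ and $r_n\in\Disc$.

\emph{Start of the induction.} There are four cases.
\begin{itemize}
\item $\ell\geq2$. Here $\Real\zeta_\ell\geq0$ and $M_\ell=-4(\ell+\kappa-m)\leq0$. If $\zeta_\ell\neq0$, then Eq.~\eqref{riccati} gives $\Real s_\ell\geq5$. If $\zeta_\ell=0$, then $\ell=2$ and $\lambda=0$, and $m\neq2+\kappa$ because the triple is not exceptional. In that case $\kappa c_4a_4=-M_2\neq0$ and $r_2=0\in\Disc$.

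\item $\ell=1$, $m=1+\kappa$. Here $\lambda\neq1$, so $\zeta_1\neq0$. As $M_1=0$, we have $s_1=\lambda+4$ and $\Real s_1\geq4$.

\item $\ell=1$, $m=\pm1$. Eq.~\eqref{recurrence} gives
\begin{align*}
    c_3a_3=\lambda(\lambda+3)+\frac{4(1-m)}{\kappa}.
\end{align*}
If $\lambda\neq0$, then $\Real(c_3a_3/\lambda)\geq3$. If $\lambda=0$, then $m=-1$ and $c_3a_3=8/\kappa$. Either way, $a_3\neq0$ and $|c_3a_3|\geq3|\lambda|$, so that
\begin{align*}
    \left|\left(1-\frac1{\zeta_3}\right)r_1\right|=\left|\frac{\lambda-1}{\lambda+1}\right|\left|\frac{\lambda}{c_3a_3}\right|\leq\frac13.
\end{align*}
Moreover, $M_3=2\kappa-4(1+\kappa-m)<0$ and $c_3=2(\kappa+4)\leq10\kappa$. Hence Eq.~\eqref{riccati} gives $\Real s_3\geq6-\frac{10}3>1$.

\item $\ell=m=0$. Here $\lambda\notin\{0,1\}$, so $\zeta_2=\lambda\neq0$ and $c_2a_2=(\lambda+2)(\lambda-1)\neq0$. Since $M_2=-c_2$, Eq.~\eqref{riccati} gives
\begin{align*}
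    s_2=\lambda+5+\frac{c_2}{\kappa\lambda}\left(1+\frac{\lambda-2}{\lambda+2}\right)=\lambda+5+\frac{2c_2}{\kappa(\lambda+2)},
\end{align*}
and $\Real s_2\geq5$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Real\lambda\geq0$ and let $w\in C^\infty(\overline{\B^d},\C^d)\setminus\{0\}$ solve Eq.~\eqref{mode eq}. Take an admissible pair $(\ell,m)$ and $Y\in W_{\ell,m}$ such that the function $u$ in \eqref{projection} is nontrivial. Suppose that $(\ell,m,\lambda)$ is not exceptional. By Proposition~\ref{disc}, $a_n\neq0$ for all large $n\in\ell+2\N_0$. Lemma~\ref{dichotomy} then gives
\begin{align*}
    nr_n=\frac{n\zeta_n}{c_{n+2}}\,\frac{a_n}{a_{n+2}}\longrightarrow-\kappa<0.
\end{align*}
This is impossible, since $\Real r_n\geq0$ by Proposition~\ref{disc}.

So only exceptional triples contribute to the expansion of $w$ given by Lemma~\ref{angular}, and their radial parts are multiples of those in \eqref{exceptional}. It follows that
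\begin{align*}
    \lambda=1,\quad w\in W_{0,0}+W_{1,1+\kappa}\qquad\text{or}\qquad
    \lambda=0,\quad w\in(d-|\xi|^2)W_{0,0}+W_{1,1}+W_{2,2+\kappa}.
\end{align*}
By Lemma~\ref{angular}, these spaces are spanned by the symmetry modes \eqref{symmetry modes}.
\end{proof}

\appendix
\section{Preliminary results}\label{app}
\subsection{Regular singular points}
Consider the equation
\begin{align}\label{app ode}
    y''+P(x)y'+Q(x)y=0,
\end{align}
where $(x-x_0)P$ and $(x-x_0)^2Q$ are holomorphic near $x_0$. The following facts are classical, see \cite[Chapter 4]{CodLev55}.

\begin{thm}[Fuchs, Frobenius]\label{fuchs}
\leavevmode
\begin{enumerate}
\item[(i)] If the indices at $x_0$ are $0$ and a positive integer, then every solution of Eq.~\eqref{app ode} on a small slit disc around $x_0$ equals $y_1(x)+y_2(x)\log(x-x_0)$, with $y_1,y_2$ holomorphic at $x_0$.
\item[(ii)] Every formal power series in $x-x_0$ that solves Eq.~\eqref{app ode} converges near $x_0$.
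\item[(iii)] Every solution is bounded by a power of $|x-x_0|^{-1}$ as $x\to x_0$ in a sector. Likewise, if $\infty$ is a regular singular point, then solutions grow at most polynomially in sectors.
\end{enumerate}
\end{thm}

\begin{cor}\label{smooth analytic}
Let $x_0\in\R$. A solution of Eq.~\eqref{app ode} on one side of $x_0$ that is $C^\infty$ up to $x_0$ extends holomorphically to a neighborhood of $x_0$.
\end{cor}
\begin{proof}
We may assume that $x_0=0$ and that the solution is defined for $x\geq0$. Its Taylor series at $0$ is a formal solution, so it converges by Theorem~\ref{fuchs}(ii). Subtracting the sum, we obtain a solution $y$ that vanishes to infinite order at $0$. The vector $X=(y,xy')$ satisfies $|X'|\leq C|X|/x$ for small $x>0$. Gronwall's inequality gives $|X(x_1)|\leq(x_1/x)^C|X(x)|$ for $0<x<x_1$ with $x_1$ small. Letting $x\to0$ shows that $y=0$.
\end{proof}

\end{document}
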